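\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathscr T}
\newcommand{\tT}{\widetilde{\mathscr T}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hm}{\mathscr H_{\mathfrak c_a}}
\newcommand{\dep}{\mathsf d}
\newcommand{\Chi}{\mathsf{Chi}}
\newcommand{\sib}{\mathsf{sib}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\title[Drury-Arveson-type Hilbert modules]{A short proof of the
classification of Drury-Arveson-type Hilbert modules on products of
directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E22, 47B37; Secondary 47A13, 05C20}

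\begin{document}

\begin{abstract}
A product of $d$ locally finite, leafless, rooted directed trees carries
a Drury-Arveson-type multishift $S$ for each $a>0$. When the joint
branching index is finite, $S$ is modelled by a Hilbert module of
holomorphic functions on the unit ball. Chavan, Pradhan and Trivedi
proved that for integers $a$ with $ad\neq1$, these modules are classified
by the sizes of the generations of the trees. We give a short,
self-contained proof. The sizes of the generations are multiplicities of
joint eigenvalues of the diagonal operators $S^{*\beta}S^\beta$, and the
converse comes from the Wold decomposition of one isometry on each tree.
No representing measures or Cauchy duals are needed. The same proof
covers every real $a>0$ with $(a,d)\ne(1,1)$, and it classifies the
multishifts without any hypothesis on the branching index.
\end{abstract}

\maketitle

\section{The classification problem}

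The multishifts of Chavan, Pradhan and Trivedi \cite{CPT1} act on a
directed Cartesian product $\T$ of $d$ rooted directed trees. They
include both the weighted shifts on rooted trees of \cite{JJS} and the
classical multishifts of \cite{JL}. For each $a>0$, a particular choice
of weights leads to the \emph{Drury-Arveson-type Hilbert module}
$\Hm(\T)$ over $\mathbb C[z_1,\dots,z_d]$. If none of the trees
branches, this is the space with kernel $(1-\langle z,w\rangle)^{-a}$ on
the unit ball $\mathbb B^d$. Two such modules are called
\emph{isomorphic} if some unitary between them commutes with
multiplication by each of $z_1,\dots,z_d$.

\begin{problem}\label{prob}
Which features of the trees determine $\Hm(\T)$ up to isomorphism?
\end{problem}

For integers $a$ with $ad\ne1$, the answer is given in
\cite[Theorem 1.4]{CPT3}: the sizes of the generations of each tree. The
proof there constructs operator-valued representing measures from
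Hausdorff moment sequences and compares their densities. It treats $a>d$
and $a=d$ separately, and reaches $a<d$ through the spherical Cauchy
dual. Whether the measures exist for non-integer $a$ is left open in that
paper.

More is known for $d=1$; see \cite[Theorem 5.1]{CPT2} and, for related
classes of $2$-isometries, \cite{ACJS}. The work closest in method to
ours is that of Mandal and Trivedi \cite[Theorem 1.2]{MT}, which covers
the case $d=1$ of Theorem \ref{main} below. They model a non-periodic
balanced shift $S$ as an operator-valued shift, apply a unitary
equivalence criterion from \cite{GhKT} (see also \cite{GKT}), and compare
the eigenvalues of $S^{*n}S^n$ on $\ker S^*$.

We also compare moment operators, but we do so on the whole space. There
their joint eigenspaces are spanned by the vertices of a fixed depth, so
the invariants can be read off with no model, cokernel or equivalence
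criterion. For the converse, we observe that the multishift is a
rescaling of $d$ isometries acting on separate tensor factors. The
references serve only for attribution, as none of their results is used
in the proofs.

\subsection{Multishifts on products of directed trees}

Let $\N=\{0,1,2,\dots\}$, and let $\epsilon_1,\dots,\epsilon_d$ be the
standard unit vectors of $\N^d$. We use the usual multi-index notation,
together with $\supp\alpha=\{j:\alpha_j\ne0\}$ and
$(t)_n=t(t+1)\cdots(t+n-1)$, where $(t)_0=1$.

All directed trees are assumed rooted, locally finite and leafless. Thus
the set $\Chi(x)$ of children of a vertex $x$ is finite and nonempty. Let
$\T_1,\dots,\T_d$ be such trees, with vertex sets $V_1,\dots,V_d$. The
\emph{generation} $\G_n(\T_j)$ is the finite set of vertices at distance
$n$ from the root of $\T_j$. We put $\G_{-1}(\T_j)=\emptyset$ and
\[
g_j(n)=\card\G_n(\T_j),\qquad n\geq-1 .
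\]

The \emph{directed Cartesian product} $\T$ has vertex set
$V=V_1\times\dots\times V_d$. Its edges lead from $v$ to the members of
the sets $\Chi_j(v)$, which are obtained by replacing $v_j$ with a child
of $v_j$. If $v_j$ is not a root, then $\sib_j(v)$ is the set obtained by
replacing $v_j$ with any child of its parent, $v_j$ included. The set $V$
is partitioned into the finite sets
\[
V(\alpha)=\G_{\alpha_1}(\T_1)\times\dots\times\G_{\alpha_d}(\T_d),
\qquad\alpha\in\N^d,
\]
and a vertex $v\in V(\alpha)$ has \emph{depth} $\dep_v=\alpha$. The
product has \emph{finite joint branching index} if in each tree the
vertices with more than one child have bounded depth. Equivalently, each
$g_j$ is eventually constant.

Let $\{e_v\}_{v\in V}$ be the standard basis of $l^2(V)$, and fix $a>0$.
The \emph{Drury-Arveson-type multishift} $S=(S_1,\dots,S_d)$ on $\T$ is
defined by
\begin{equation}\label{shift}
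S_je_v=\sqrt{\frac{\alpha_j+1}{|\alpha|+a}}\;
\frac1{\sqrt{\card\Chi_j(v)}}\sum_{w\in\Chi_j(v)}e_w,
\qquad v\in V(\alpha).
\end{equation}

\subsection{The joint cokernel and the Hilbert module}

Fix $F\subseteq\{1,\dots,d\}$. Divide the vertices $u$ with
$\supp\dep_u=F$ into classes $\sib_F(u)$, two vertices being in the same
class when their $j$th coordinates have the same parent for all $j\in F$.
Let $\Omega_F$ contain one vertex from each class. For $u\in\Omega_F$,
let $\mathcal L_{u,F}$ be the space of all $f\in l^2(\sib_F(u))$ such
that
\begin{equation}\label{system}
\sum_{w\in\sib_j(v)}f(w)=0,\qquad j\in F,\ v\in\sib_F(u).
\end{equation}
(In \cite{CPT3} each term is multiplied by a weight of $S_j$. That weight
is constant on $\sib_j(v)$, so it cancels.) We collect these spaces
according to depth:
\[
E_\alpha=\bigoplus_{u\in\Omega_F,\ \dep_u=\alpha}\mathcal L_{u,F}
\quad\text{with }F=\supp\alpha,
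\qquad
E=\bigoplus_{\alpha\in\N^d}E_\alpha .
\]
The space $E$ is the joint cokernel $\bigcap_j\ker S_j^*$ (see Remark
\ref{dimE}). Let $P_\alpha$ be the orthogonal projection of $E$ onto
$E_\alpha$, and set
\begin{equation}\label{moments}
m_\alpha(\beta)=\frac{(\alpha+\beta)!}{\alpha!\,(|\alpha|+a)_{|\beta|}},
\qquad\alpha,\beta\in\N^d .
\end{equation}
For $\T$ of finite joint branching index, $\Hm(\T)$ is the Hilbert space
of $E$-valued holomorphic functions on $\mathbb B^d$ with reproducing
kernel
\begin{equation}\label{kernel}
\kappa(z,w)=\sum_{\alpha,\beta\in\N^d}
\frac{z^\beta\overline w^{\beta}}{m_\alpha(\beta)}\,P_\alpha .
\end{equation}
This is the kernel of \cite[Section 1.3]{CPT3}, with terms of equal depth
grouped together.

\subsection{Statement of the main result}

A tilde marks the objects attached to a second product $\tT$, with the
same $a$ and $d$.

\begin{theorem}\label{main}
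Let $a>0$ be a real number and $d$ a positive integer, with
$(a,d)\neq(1,1)$. Let $\T$ and $\tT$ be directed Cartesian products of
$d$ locally finite, leafless, rooted directed trees. The following are
equivalent.
\begin{enumerate}
\item[(i)] There is a unitary $U:l^2(V)\to l^2(\widetilde V)$ with
$US_j=\widetilde S_jU$ for $j=1,\dots,d$.
\item[(ii)] For all $\alpha\in\N^d$ and $F\subseteq\{1,\dots,d\}$,
\[
\sum_{u\in\Omega_F,\ \dep_u=\alpha}\dim\mathcal L_{u,F}
=\sum_{u\in\widetilde\Omega_F,\ \dep_u=\alpha}
\dim\widetilde{\mathcal L}_{u,F}.
\]
\item[(iii)] For all $n\in\N$ and $j=1,\dots,d$,
\[
\sum_{u\in\Omega_{\{j\}},\ \dep_u=n\epsilon_j}\bigl(\card\sib_j(u)-1\bigr)
=\sum_{u\in\widetilde\Omega_{\{j\}},\ \dep_u=n\epsilon_j}
\bigl(\card\sib_j(u)-1\bigr).
\]
\item[(iv)] For all $n\in\N$ and $j=1,\dots,d$, we have
$\card\G_n(\T_j)=\card\G_n(\tT_j)$.
\end{enumerate}
If $\T$ and $\tT$ have finite joint branching index, these conditions are
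also equivalent to the following.
\begin{enumerate}
\item[(v)] The Hilbert modules $\Hm(\T)$ and $\Hm(\tT)$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}
For a positive integer $a$, the hypothesis $(a,d)\ne(1,1)$ reads
$ad\ne1$, and the equivalence of (ii)--(v) is
\cite[Theorem 1.4]{CPT3}. The hypothesis cannot be dropped. If $a=d=1$,
then $S$ is a unilateral shift of multiplicity $\sup_ng_1(n)$, by Lemma
\ref{wold} below. Trees with generation sizes $1,2,2,2,\dots$ and
$1,1,2,2,\dots$ then give unitarily equivalent shifts.
\end{remark}

Section \ref{structure} factors the multishift and draws three
consequences: the joint eigenspaces of its moment operators, an
orthogonal decomposition with a dimension formula, and the analytic
model. Section \ref{proof} deduces the theorem. The model is needed only
to pass between (i) and (v).

\section{The multishift as a rescaled tuple of isometries}
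\label{structure}

Define $A_j$ on $l^2(V_j)$ by
\[
A_je_x=\frac1{\sqrt{\card\Chi(x)}}\sum_{y\in\Chi(x)}e_y,\qquad x\in V_j .
\]
Distinct vertices have disjoint sets of children, so $A_j$ is an
isometry. Identify $l^2(V)$ with $l^2(V_1)\otimes\dots\otimes l^2(V_d)$
through $e_v=e_{v_1}\otimes\dots\otimes e_{v_d}$, and put
\[
A^\beta=A_1^{\beta_1}\otimes\dots\otimes A_d^{\beta_d},
\qquad\beta\in\N^d .
\]
This isometry maps $l^2(V(\alpha))$ into $l^2(V(\alpha+\beta))$.
Definition \eqref{shift} becomes
\begin{equation}\label{factor}
S_jf=\sqrt{\frac{\alpha_j+1}{|\alpha|+a}}\;A^{\epsilon_j}f,
\qquad f\in l^2(V(\alpha)).
\end{equation}
Hence the $S_j$ are bounded, with $\|S_j\|^2\le\max\{1,1/a\}$. Applying
\eqref{factor} repeatedly, in any order, shows that they commute and that
\begin{equation}\label{powers}
S^\beta f=\sqrt{m_\alpha(\beta)}\;A^\beta f,
\qquad f\in l^2(V(\alpha)).
\end{equation}

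\subsection{The moments determine the depth}

The next lemma is the only place where the hypothesis on $(a,d)$ enters.

\begin{lemma}\label{eigen}
If $(a,d)\ne(1,1)$, then for every $\alpha\in\N^d$,
\[
l^2(V(\alpha))=\bigcap_{\beta\in\N^d}
\ker\bigl(S^{*\beta}S^\beta-m_\alpha(\beta)I\bigr).
\]
\end{lemma}

\begin{proof}
Since $A^\beta$ is an isometry on $l^2(V)$, \eqref{powers} shows that
$S^{*\beta}S^\beta$ acts on each $l^2(V(\gamma))$ as the scalar
$m_\gamma(\beta)$. It therefore suffices to recover $\gamma$ from the
function $m_\gamma$. If $d=1$, then $m_\gamma(1)=(\gamma+1)/(\gamma+a)$
is strictly monotone in $\gamma$, because $a\ne1$. If $d\ge2$, then for
each $j$ choose $i\ne j$. By \eqref{moments},
\begin{equation}\label{recover}
\frac{m_\gamma(2\epsilon_i)}{m_\gamma(\epsilon_i+\epsilon_j)}
-\frac{m_\gamma(\epsilon_i)}{m_\gamma(\epsilon_j)}
=\frac{\gamma_i+2}{\gamma_j+1}-\frac{\gamma_i+1}{\gamma_j+1}
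=\frac1{\gamma_j+1},
\end{equation}
which determines $\gamma_j$.
\end{proof}

\subsection{A dimension formula and an orthogonal decomposition}

A tensor product description of the individual spaces $\mathcal L_{u,F}$
appears in \cite[Theorem 2.3]{CPT3}. The orthogonality of the spaces
$S^\beta E$ appears in \cite[Lemma 5.2.7]{CPT1} and, for balanced shifts
on one tree, in \cite[Theorem 16]{BDPP}. Treating all vertices of one
depth together gives what we need of both facts at once.

\begin{lemma}\label{wold}
We have
\[
\dim E_\alpha=\prod_{j=1}^d\bigl(g_j(\alpha_j)-g_j(\alpha_j-1)\bigr)
\quad(\alpha\in\N^d),
\qquad
l^2(V)=\bigoplus_{\alpha,\beta\in\N^d}A^\beta E_\alpha .
\]
\end{lemma}

\begin{proof}
For $n\in\N$, let
\[
W_j(n)=l^2(\G_n(\T_j))\ominus A_j\,l^2(\G_{n-1}(\T_j)).
\]
This space has dimension $g_j(n)-g_j(n-1)$. It consists of the functions
on $\G_n(\T_j)$ that sum to zero over $\Chi(x)$ for every
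$x\in\G_{n-1}(\T_j)$; for $n=0$ there is no condition.

The classes $\sib_F(u)$ of depth $\alpha$ partition $V(\alpha)$, and each
equation in \eqref{system} involves a single class. So
$f\in l^2(V(\alpha))$ lies in $E_\alpha$ exactly when, for each $j$,
fixing all coordinates but the $j$th always yields a function in
$W_j(\alpha_j)$. This says that $f$ is fixed by each of the commuting
projections $I\otimes\dots\otimes Q_j\otimes\dots\otimes I$, where $Q_j$
is the orthogonal projection onto $W_j(\alpha_j)$. Their product is
$Q_1\otimes\dots\otimes Q_d$, and hence
\begin{equation}\label{tensor}
E_\alpha=W_1(\alpha_1)\otimes\dots\otimes W_d(\alpha_d).
\end{equation}
This gives the dimension formula.

Since $A_j$ is an isometry, induction on $n$ gives
$l^2(\G_n(\T_j))=\bigoplus_{k=0}^nA_j^{n-k}W_j(k)$. Summing over $n$, we
obtain the Wold decomposition
$l^2(V_j)=\bigoplus_{k,p\in\N}A_j^pW_j(k)$. Take the tensor product over
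$j$ and use \eqref{tensor}.
\end{proof}

\begin{remark}\label{dimE}
By \eqref{factor}, the ranges of $S_1,\dots,S_d$ have the same closed
span as the spaces $A^\beta E_\alpha$ with $\beta\ne0$. Thus
$E=\bigcap_j\ker S_j^*$. Summing the dimension formula over $\alpha$
gives $\dim E=\prod_j\sup_ng_j(n)$.
\end{remark}

\subsection{The analytic model}

The following is \cite[Theorem 5.2.6]{CPT1}. We include the proof, which
is now brief.

\begin{proposition}\label{model}
If $\T$ has finite joint branching index, then $S$ is unitarily
equivalent to the tuple of multiplications by $z_1,\dots,z_d$ on
$\Hm(\T)$.
\end{proposition}

\begin{proof}
Let $\mathscr H$ be the Hilbert space of formal power series
\[
h=\sum_{\alpha,\beta}z^\beta f_{\alpha,\beta},\qquad
f_{\alpha,\beta}\in E_\alpha,\qquad
\|h\|^2=\sum_{\alpha,\beta}m_\alpha(\beta)\|f_{\alpha,\beta}\|^2<\infty .
\]
By \eqref{powers} and Lemma \ref{wold}, the map
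$h\mapsto\sum S^\beta f_{\alpha,\beta}$ is a unitary from $\mathscr H$
onto $l^2(V)$. It carries multiplication by $z_j$ to $S_j$.

It remains to see that $\mathscr H$ has kernel \eqref{kernel}. By the
dimension formula, only finitely many $E_\alpha$ are nonzero. Since
$(\alpha+\beta)!\ge\alpha!\,\beta!$, for $w\in\mathbb B^d$ we have
\[
\sum_\beta\frac{|w^\beta|^2}{m_\alpha(\beta)}
\le\sum_\beta\frac{(|\alpha|+a)_{|\beta|}}{\beta!}\,|w^\beta|^2
=(1-\|w\|^2)^{-|\alpha|-a}.
\]
Hence $\kappa(\cdot,w)f\in\mathscr H$ for $f\in E$, and by the
Cauchy--Schwarz inequality every $h\in\mathscr H$ converges absolutely on
$\mathbb B^d$. Finally,
\[
\langle h,\kappa(\cdot,w)f\rangle
=\sum_{\alpha,\beta}w^\beta\langle f_{\alpha,\beta},f\rangle
=\langle h(w),f\rangle .\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(iv). Being unitary, $U$ also intertwines the adjoints,
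so $US^{*\beta}S^\beta=\widetilde S^{*\beta}\widetilde S^\beta U$ for all
$\beta$. By Lemma \ref{eigen}, $U$ maps $l^2(V(\alpha))$ onto
$l^2(\widetilde V(\alpha))$. For $\alpha=n\epsilon_j$ these spaces have
dimensions $g_j(n)$ and $\widetilde g_j(n)$.

(iv)$\Rightarrow$(ii). If $F\ne\supp\alpha$, both sums in (ii) are empty.
If $F=\supp\alpha$, they equal $\dim E_\alpha$ and
$\dim\widetilde E_\alpha$, which agree by Lemma \ref{wold}.

(ii)$\Rightarrow$(i). Choose unitaries
$U_\alpha:E_\alpha\to\widetilde E_\alpha$. By Lemma \ref{wold}, the rule
\[
UA^\beta f=\widetilde A^\beta U_\alpha f,
\qquad f\in E_\alpha,\quad\alpha,\beta\in\N^d,
\]
defines a unitary $U:l^2(V)\to l^2(\widetilde V)$. It satisfies
$UA^{\epsilon_j}=\widetilde A^{\epsilon_j}U$. It also preserves depth,
since both $A^\beta f$ and its image are supported on vertices of depth
$\alpha+\beta$. Now \eqref{factor} gives $US_j=\widetilde S_jU$.

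(iii)$\Leftrightarrow$(iv). For $n=0$ the sums in (iii) are empty. For
$n\ge1$, the sets $\sib_j(u)$ in the left-hand sum partition the $g_j(n)$
vertices of $V(n\epsilon_j)$, and there is one such set for each vertex
of $\G_{n-1}(\T_j)$. So (iii) says that
\[
g_j(n)-g_j(n-1)=\widetilde g_j(n)-\widetilde g_j(n-1),
\qquad n\ge1,\ j=1,\dots,d .
\]
As $g_j(0)=\widetilde g_j(0)=1$, this is equivalent to (iv).

(i)$\Leftrightarrow$(v). This follows from Proposition \ref{model}.
\end{proof}

We close by noting how little the proof depends on the particular weights
when $d\ge2$.

\begin{remark}
Let $\mathfrak c:\N\to(0,\infty)$ be bounded, and replace
$1/(|\alpha|+a)$ in \eqref{shift} by
$\mathfrak c(|\alpha|)/(|\alpha|+d)$. This gives the spherically balanced
multishifts of \cite[Section 2]{CPT3}. Formula \eqref{powers} then holds
with
\[
m_\alpha(\beta)=\frac{(\alpha+\beta)!}{\alpha!}
\prod_{p=0}^{|\beta|-1}\frac{\mathfrak c(|\alpha|+p)}{|\alpha|+d+p}.
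\]
Each quotient in \eqref{recover} compares two moments of the same order,
so $\mathfrak c$ cancels and the identity is unchanged. Hence, for
$d\ge2$, the same proof shows that (i)--(iv) are equivalent for every
fixed $\mathfrak c$. The non-periodicity assumed in \cite{MT} for $d=1$
is not needed for these multishifts in higher dimensions.
\end{remark}

\end{document}
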